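# The subgroups PSL₂(r) of F₄ and E₆ by deformation theory

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Craven [Cr] classified the maximal subgroups of the almost simple groups with socle $F_4(q)$, $E_6(q)$ or ${}^2E_6(q)$. He built on work of Aschbacher, Borovik, Cohen–Wales, Liebeck–Seitz, Litterick, Magaard and Pachera. I know of no other complete proof.

The hard part is the class $\mathcal S$ of almost simple maximal subgroups that come neither from positive-dimensional subgroups nor from subfields. Most have socle $\mathrm{PSL}_2(r)$. For these, Craven classifies embeddings of a Borel subgroup and then solves polynomial systems in Magma, group by group and prime by prime.

**This paper falls short of a new proof of the whole classification.** It gives a simpler proof for the socles $\mathrm{PSL}_2(r)$, $r\ge7$, $r\ne9$, in cross characteristic. These account for 26 of the 34 rows of Craven's tables of $\mathcal S$, and for all his polynomial systems except those for $\mathrm{PSL}_3(3)$. I do not treat other socles, the subgroups outside $\mathcal S$, or maximality in two cases in characteristic 2.

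No result of [Cr] and no new machine computation is used. Some inputs in §2, which [Cr] also uses, were obtained by computer.

### Notation

Let $G$ be simply connected of type $F_4$ or $E_6$ over $k=\bar{\mathbb F}_p$, or over $\bar{\mathbb Q}$ if $p=0$. Let $V$ be the dual Weyl module of dimension 26 or 27. Let $\mathfrak g$ and $\mathfrak g_{\rm ad}$ be the Lie algebras of $G$ and $G_{\rm ad}$. Write $\phi$ for Frobenius and $\gamma$ for the graph morphism, when there is one.

Let $H=\mathrm{PSL}_2(r)$ with $r\ge7$, $r\ne9$ and $p\nmid r$. As in [Cr], the pairs $(r,p)=(7,2),(8,3)$ count as defining characteristic and are excluded. Let $B$ be a Borel subgroup of $H$, with unipotent radical $U$.

Call an embedding $\rho:H\to G$ **admissible** if the images of $\rho$ and $\gamma\rho$

- lie in no proper parabolic subgroup,
- are centralized by no non-trivial algebraic automorphism of $G$, and
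- fix no non-zero vector of $V$ or $\mathfrak g_{\rm ad}$.

Let $X_p$ be the set of conjugacy classes of admissible embeddings.

### Results

**Theorem A.** Every admissible embedding in characteristic $p>0$ is a reduction of an admissible embedding in characteristic 0.

**Theorem B.** The set $X_0$ is empty unless $(G,r)$ is in Table 1. In those cases $X_0\cong\mathrm{Hom}(K,\bar{\mathbb Q})$ as a Galois set (two copies where marked), and for $E_6$ the map $\gamma$ acts as complex conjugation. If $p$ is exceptional, $X_p$ is empty. Otherwise reduction is a bijection $X_0/I_p\to X_p$, where $I_p$ is an inertia group at $p$.

*Table 1.* Here $K_7=\mathbb Q(\cos(2\pi/7))$.

| $G$ | $r$ | Character on $V$ | $K$ | Action of $\mathrm{Out}(H)$ | Exceptional $p$ |
|---|---|---|---|---|---|
| $F_4$ | 8 | 8+9+9′ | $K_7$ | regular | |
| $F_4$ | 13 | 12+14 | $K_7$ | trivial | |
| $F_4$ | 17 | 9+17 | $\mathbb Q(\sqrt{17})$ | regular | 2, 3 |
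| $F_4$ | 25 | 26 | $\mathbb Q$, two copies | transitive, kernel $2_3$ | |
| $F_4$ | 27 | 26 | $K_7$, two copies | regular | |
| $E_6$ | 8 | 9+9′+9″ | $\mathbb Q(\sqrt{-7})$ | trivial | 7 |
| $E_6$ | 11 | 5+10+12 | $\mathbb Q(\sqrt5,\sqrt{-11})$ | as $\gamma$ | 5 |
| $E_6$ | 13 | 13+14 | $\mathbb Q(\sqrt{-91})$ | as $\gamma$ | 7 |
| $E_6$ | 19 | 9+18 | $\mathbb Q(\sqrt5,\sqrt{-19})$ | as $\gamma$ | |

**Theorem C.** Let $H=\mathrm{PSL}_2(8)$ be admissible in the simple group $S=E_6^\epsilon(q)$. Then $N_S(H)=H.3$ if $q\not\equiv\epsilon\pmod3$ or if $1+\sqrt{-7}$ is a cube in $\mathbb F_q(\sqrt{-7})$. Otherwise $N_S(H)=H$.

Section 7 deduces the maximal subgroups.

### What is new

Theorem A appears to be new, and it removes the prime-by-prime computations. Its dimension count is borrowed from Galois deformation theory (Mazur, de Jong, Böckle, Khare–Wintenberger; see [BHKT]).

Theorems B and C recover results of [Cr] with new proofs. Constructing $\mathrm{PSL}_2(r)$ by lifting from characteristic $r$ is Serre's idea [Se96, Se98]. I add that the deformation ring is generated by one trace, which gives uniqueness. For $r=8$ I follow Aschbacher's use of singular vectors, reported in [Cr, §6], and shorten it with Gauss sums. This also removes its dependence on a computer proof of uniqueness.

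## 2. Quoted results

I use freely the ordinary and modular characters of $\mathrm{SL}_2(r)$, the Atlas, the maximal positive-dimensional subgroups of $G$ [LS04], and the Jordan blocks of unipotent elements [La].

**(Q1)** If $H$ is the socle of a member of $\mathcal S$, its embedding is admissible. Otherwise $H$ has a proper positive-dimensional overgroup stable under all automorphisms normalizing $H$ [LS90, §1; Li, Ch. 4; Cr1, §4]. These sources treat parabolics, inner centralizers and simple modules. In the remaining cases a centralizing graph involution or a fixed line is unique, and one takes its stabilizer.

**(Q2)** [LS99; Li, Ch. 6]

(a) Suppose $p=0$ and $V^H=\mathfrak g^H=0$. Then the character is as in Table 1, or $(G,r)$ is $(F_4,7)$, $(E_6,7)$ or $(E_6,17)$. For $(E_6,7)$ the character is $6+6+7+8$.

(b) Suppose $G=F_4$, $p=2$, and neither $\rho$ nor $\gamma\rho$ fixes a non-zero vector of $V$. Then either $r=13$ and $V$ has factors $12,14$, or $r\in\{25,27\}$ and $V$ is simple.

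**(Q3)** In characteristic 0:

(a) For $(F_4,7)$ as in (Q2a), $H$ lies in $A_2A_2$ [CW97, Lemma 8.3].

(b) For $(F_4,8)$, each of the three characters is afforded by one class of embeddings [CW97, Theorem 6.10].

(c) For $r=13$, each character in Table 1 is afforded by one class of subgroups [CW93]. In $F_4$ these extend to $\mathrm{PGL}_2(13)$ [Se96]. In $E_6$ they lie in an irreducible $G_2$.

(d) For $r=25,27$ there is one class of subgroups of $F_4$, with normalizer $H.2_3$ and $H$ respectively. They embed in $F_4(p)$ for almost all $p$, respectively almost all $p\equiv\pm1\pmod7$ [Pa].

**(Q4)** For $p\ne2,7$, $E_6$ has two classes of subgroups $G_2$ irreducible on $V$. They are swapped by $\gamma$, and their field of definition is generated by $\sqrt{-7}$ [Te].

For $p\ne2$, $G_2$ has one class of subgroups $H$ for each of $r=8,13$. These are self-normalizing, with fields of definition generated by $\zeta_9+\zeta_9^{-1}$ and $\sqrt{13}$ respectively [CW83; Kl]. Embeddings of a finite group in $G_2(\mathbb C)$ are determined up to conjugacy by their 7-dimensional characters [Gr95].

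**(Q5)** Let $\Lambda$ be the Witt ring of $k=\bar{\mathbb F}_p$. Let $\mathcal O$ denote the integers of a finite extension of its fraction field, enlarged as needed. Let $\Gamma$ be finite, $\bar\rho:\Gamma\to G(k)$, and $h^i=\dim H^i(\Gamma,\mathfrak g)$.

(a) The completed local ring $R^\square$ of $\mathrm{Hom}(\Gamma,G)_\Lambda$ at $\bar\rho$ has a presentation with $\dim G-h^0+h^1$ variables and $h^2$ relations. If $h^0=0$, lifts modulo conjugation by elements reducing to 1 are classified by a ring $R$ with $h^1$ variables and $h^2$ relations. Then $R^\square$ is a power series ring over $R$ in $\dim G$ variables [Mz; BHKT, §5].

(b) Every characteristic 0 homomorphism is conjugate to one into some $G(\mathcal O)$ [Se96, §5].

(c) Call $\bar\rho$ *irreducible* if its image lies in no proper parabolic. There are finitely many classes of irreducible homomorphisms [Ma].

## 3. Lifting

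**Lemma 3.1.** Let $\rho,\rho':\Gamma\to G(\mathcal O)$ be conjugate by $g\in G_{\rm ad}(\mathrm{Frac}\,\mathcal O)$. If $\bar\rho$ is irreducible, then $g\in G_{\rm ad}(\mathcal O)$.

*Proof.* By the Cartan decomposition, $g=g_1\lambda(\pi)g_2$ with $g_i$ integral, $\lambda$ a cocharacter and $\pi$ a uniformizer. The homomorphism $g_2\rho g_2^{-1}$ stays integral after conjugation by $\lambda(\pi)$. Hence its reduction lies in the parabolic defined by $\lambda$, so $\lambda=0$. ∎

**Proof of Theorem A.** Regard the admissible $\bar\rho$ as a homomorphism from $\Gamma=\mathrm{SL}_2(r)$. A non-trivial Sylow $p$-subgroup of $\Gamma$ is generalized quaternion, or cyclic with automizer of order 2. So Tate cohomology of $k\Gamma$-modules has period 4 [Sw]. With Tate duality this gives
$$H^2(\Gamma,M)^*\cong\hat H^{-3}(\Gamma,M^*)\cong H^1(\Gamma,M^*).\tag{1}$$

I claim that $h^1=h^0+h^2$. If $\mathfrak g\cong\mathfrak g^*\cong\mathfrak g_{\rm ad}$, then $h^0=0$ and (1) proves the claim. Two cases remain.

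For $F_4$ with $p=2$, the factors of $\mathfrak g$ are $V$ and its $\gamma$-twist. The simple modules in the principal 2-block of $\Gamma$ have dimension $1$ or $(r-1)/2$. By (Q2b) none occurs in $\mathfrak g$, so all $h^i$ vanish.

For $E_6$ with $p=3$, we have $\mathfrak g^*=\mathfrak g_{\rm ad}$ and exact sequences
$$0\to k\to\mathfrak g\to L\to0,\qquad 0\to L\to\mathfrak g^*\to k\to0 .$$
Here $H^1(\Gamma,k)=H^2(\Gamma,k)=0$ and $(\mathfrak g^*)^\Gamma=0$. Hence $h^0=1$ and $h^1=\dim H^1(\Gamma,L)$, while $h^2=\dim H^1(\Gamma,\mathfrak g^*)=\dim H^1(\Gamma,L)-1$. This proves the claim.

By (Q5a), $\dim R^\square\ge1+\dim G$. Irreducibility is an open condition, since flag varieties are complete. So (Q5c) gives $\dim R^\square/p\le\dim G$. Therefore $p$ is not nilpotent in $R^\square$, and $R^\square$ has an $\mathcal O$-point. This is a lift $\rho:\Gamma\to G(\mathcal O)$.

Parabolic overgroups and fixed vectors specialize, so $\rho$ and $\gamma\rho$ have none. Suppose an automorphism $\theta\ne1$ centralizes $\rho$. By Lemma 3.1 it is integral, so it reduces to 1. Its leading term is then a non-zero fixed vector of $\mathfrak g_{\rm ad}$ over $k$, a contradiction.

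In particular $\rho(-1)$ is central. Since $|Z(G)|$ is odd, $\rho$ factors through $H$, and it is admissible. ∎

## 4. Characteristic 0: r = 11, 17, 19

In this section only, we reduce modulo $r$, so $k=\bar{\mathbb F}_r$. Let $U=\langle u\rangle$, and let $L(a)$ be the simple module of highest weight $a$.

Each class in Table 2 contains $\psi(u)$ for a good $A_1$-subgroup $\psi:\mathrm{PGL}_2\to G$. Let $(e,h,e_-)$ be its standard triple. By [Sei], $\mathfrak g$ is a tilting module for it, $\mathfrak g^u=\mathfrak g^e$, and $u,e$ have the same centralizer $Q$ in $G_{\rm ad}$. For these classes $Q$ is connected unipotent, with Lie algebra $\mathfrak g^e$.

*Table 2.* Modules are listed by highest weight.

| $G,r$ | Class | Weights on $\mathfrak g^e$ | Non-projective $H$-summands of $\mathfrak g$ | $H$-factors of $V$ |
|---|---|---|---|---|
| $F_4,17$ | regular | 2,10,14,22 | 2,14 | 16,8 |
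| $E_6,19$ | regular | 2,8,10,14,16,22 | 2,8,10,16 | 16,8,0 |
| $E_6,11$ | $E_6(a_1)$ | 2,4,6,8,10,10,14,16 | 2,8 | 8,8,4,2,0 |
| $E_6,17$ | $E_6(a_1)$ | 2,4,6,8,10,10,14,16 | 2,4,6,8,10,10,14 | 12,8,4 |
| $E_6,17$ | regular | 2,8,10,14,16,22 | 2,8,14 | 16,8,0 |

The fourth column follows from the third. The module $L(r-1)$ is projective, and a weight $c\ge r$ combines with $2r-2-c$ to give the projective cover of $L(2r-2-c)$.

For even $a<r-1$, the groups $H^1(U,L(a))$ and $H^2(U,L(a))$ are lines of weights $-a-2$ and $a-2$. Taking $B/U$-invariants shows that in every row
$$h^0=0,\qquad h^1=h^2=1,$$
and that $H^1$ comes from the summand $L(r-3)$.

**Lemma 4.1.** If $\bar\rho:H\to G(k)$ sends $u$ into a class of Table 2, then $\bar\rho$ is conjugate to $\psi|_H$.

*Proof.* Work in $G_{\rm ad}$, and assume $\bar\rho(u)=\psi(u)$. By Schur–Zassenhaus in $Q\psi(B)$, we may assume $\bar\rho=\psi$ on $B$. By the Green correspondence, $\mathfrak g$ has a $\bar\rho(H)$-summand $\mathfrak s\cong L(2)$.

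Only one weight on $\mathfrak g^u$ is congruent to 2 modulo $r-1$. So $e\in\mathfrak s$, and $\mathfrak s$ is the only submodule isomorphic to $L(2)$. As $\Lambda^2L(2)\cong L(2)\cong L(2)^*$, it is a subalgebra on which the Killing form is non-degenerate. It is spanned by nilpotent elements, so it is not abelian. Thus $\mathfrak s\cong\mathfrak{sl}_2$, with a triple $(e,h',e'_-)$.

On $\mathfrak g^e$, the map $\mathrm{ad}\,h$ has neither $0$ nor $-2$ as an eigenvalue. The first fact makes the closed orbit $Qh$ open in $h+\mathfrak g^e$, so we may assume $h'=h$. The second gives $e'_-=e_-$.

So $\bar\rho(H)$ normalizes the Lie algebra of $\psi(\mathrm{PGL}_2)$. That normalizer is the direct product of $\psi(\mathrm{PGL}_2)$ and a finite subgroup of $Q$. Since $H$ is perfect, it maps into $\psi(\mathrm{PGL}_2)$, where its embedding is unique up to conjugacy. ∎

**Lemma 4.2.** If the factors of $\bar\rho$ on $V$ are those of one of the first four rows, then $\bar\rho$ is conjugate to $\psi|_H$ for that row.

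*Proof.* We identify the class of $u$ by its Jordan blocks. In rows 1 and 2 it has a block of size at least 17, so it is regular. In row 4 it has a block of size at least 13, so it is regular or $E_6(a_1)$. The former is excluded by Lemma 4.1 and row 5.

In row 3, $(u-1)^8$ has rank at least 2, so the class is $E_6(a_1)$ or $D_5$. Suppose it is $D_5$. An element of order 5 in $B$ centralizes a one-dimensional maximal torus of $C_G(u)$. So $B$ lies in a Levi subgroup $D_5T_1$, on whose three summands $u$ has blocks $(1)$, $(9,1)$, $(11,5)$.

By invariance of the cubic form, the two one-dimensional $B$-summands have characters $\alpha,\beta$ with $\alpha\beta^2=1$. If both are trivial, $V$ has two trivial $H$-summands, which is false. Otherwise both Green correspondents have dimension at least 12, and $\dim V\ge12+12+9+5$, also false. ∎

**Lemma 4.3.** In rows 1–3, the deformation ring $R$ of $\psi|_H$ is generated over $\Lambda$ by the trace of $u$ on $V$. It is finite and free over $\Lambda$.

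*Proof.* Put $d=(r-1)/2$ and $P(x)=\mathrm{tr}_V(x^d)$ for $x\in\mathfrak g$. We first show $dP_e\ne0$.

Let $\mathfrak l=\mathfrak f_4$, $\mathfrak e_6$, or a Levi $\mathfrak{sl}_5$, in the three rows. Since $r$ does not divide the order of the Weyl group, the basic invariants of $\mathfrak l$ have independent differentials at regular elements [Ve]. The degrees show that every decomposable invariant of degree $d$ is divisible by the quadratic invariant. The quadratic invariant vanishes at the following toral elements, but $P$ does not.

- In $\mathfrak f_4$, take $x=(1,\zeta_8,\zeta_8^2,\zeta_8^3)$. The weights $\pm x_i$ contribute $8$ and the half-sums contribute $-68$. So $P(x)=-60$.
- In $\mathfrak{sl}_3^3\subset\mathfrak e_6$, take $x=(t,-t,0)$ with $t=\mathrm{diag}(1,\zeta_3,\zeta_3^2)$. The three 9-dimensional summands give $P(x)=1530-9-9=1512$.
- In $\mathfrak{sl}_5$, take $x=\mathrm{diag}(1,\zeta_5,\dots,\zeta_5^4)$. From $V=\Lambda^25+5+2\cdot5^*+2\cdot1$ we get $P(x)=-55+5-10=-60$.

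So $P|_{\mathfrak l}$ is a basic invariant, and $dP\ne0$ at a regular nilpotent element of $\mathfrak l$. That element lies in the closure of the orbit of $e$. Hence $dP_e\ne0$.

The functional $dP_e$ kills $[e,\mathfrak g]$ and is supported in weight $-(r-3)$. In that weight, $\mathfrak g/[e,\mathfrak g]$ is spanned by a lowest vector $y$ of $L(r-3)$. Therefore
$$\mathrm{tr}_V(yu)=\mathrm{tr}_V(ye^{d-1})/(d-1)!=dP_e(y)/d!\ne0 .$$

A non-trivial cocycle $c$ with values in $L(r-3)$ stays non-trivial on $U$. So after scaling, $c(u)\equiv y$ modulo $(u-1)\mathfrak g$. The first-order change in the trace of $u$ is thus $\mathrm{tr}_V(c(u)u)=\mathrm{tr}_V(yu)\ne0$. Hence this trace generates $R$ topologically.

It is integral over $\Lambda$, because $u^r=1$. So $R=\Lambda[[t]]/(F)$ is finite over $\Lambda$, and it is free by Weierstrass preparation. ∎

**Proposition 4.4.** For $(F_4,17)$, $(E_6,11)$ and $(E_6,19)$, the embeddings with characters as in Table 1 exist and are determined by their characters. These characters form one Galois orbit, with field $K$. For $(E_6,17)$, $X_0$ is empty.

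*Proof.* For $(E_6,17)$ the degrees allow only $9+18$ or $9+9+9$. Suppose the latter. Put $B$ in a torus normalizer, by Borel–Serre. Since $B$ acts by scalars on the 3-space $V^U$, a Weyl element of order 8 fixes three weights. But its fixed space is a line, and no two weights of $V$ are proportional. So the character is $9+18$.

Involutions of $E_6$ have trace $3$ or $-5$ on $V$. This determines the character up to Galois conjugacy in each case. Characters of degree $r+1$ reduce to $L(a)+L(r-1-a)$, and those of degree $r-1$ to $L(a)+L(r-3-a)$. So some Galois conjugate of our embedding has the factors in the corresponding row among 1–4. By Lemma 4.2 it is a lift of $\psi|_H$.

In rows 1–3, Lemma 4.3 shows that lifts exist and are determined by the trace of $u$. The factors of $V$ leave two possible characters for a lift. These are exchanged by the Galois group of $\mathrm{Frac}\,\Lambda$, which moves $\sqrt{\pm r}$. So each occurs exactly once.

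In row 4, $\psi$ is principal in the fixed group $C_4$ of a graph involution, and $L(14)\subset\mathrm{Lie}\,C_4$. The involution acts on $R$ and is trivial on its tangent space. Its order is prime to 17, so it is trivial on $R$. Every lift is therefore conjugate to its $\gamma$-twist, and is not admissible. ∎

## 5. The cases r = 7, 8 in E₆

Here $p\ne2,3$. We use the following standard facts [As].

The group $G$ is the stabilizer of a cubic form $D$ on $V$, with polarization $f$. Put $x^\#=dD_x\in V^*$. With the analogous map on $V^*$ we have $x^{\#\#}=D(x)x$. Call $x$ *singular* if $x^\#=0$. A non-zero subspace of singular vectors has a proper parabolic stabilizer.

Under a Levi subgroup $D_5T_1$ we have $V=\langle x\rangle\oplus V_{16}\oplus V_{10}$, and
$$D(ax+s+v)=a\,Q_{10}(v)+(\text{a form of bidegree }(2,1)\text{ in }(s,v)).$$
Here $Q_{10}$ is non-degenerate. The vector $x$ and the isotropic vectors of $V_{10}$ are singular. All non-zero singular vectors are conjugate. So for each of them $f(x,\cdot,\cdot)$ has rank 10, and $f$ vanishes on its radical.

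**Proposition 5.1.** For $(E_6,7)$, $X_0$ is empty.

*Proof.* Consider any $\rho$ with character $6+6+7+8$ and $\mathfrak g^H=0$. It lies in no proper Levi subgroup, hence in no proper parabolic.

We have $S^2(6)=1+6+6+8$. So the vanishing of the 8-component of $\#\circ\iota$ is one quadratic equation in $\iota\in\mathrm{Hom}_H(6,V)\cong k^2$. Choose a non-zero solution, and a $U$-eigenvector $x$ in its image. The eigenvalue is non-trivial, so $D(x)=0$.

Thus $x$ or $x^\#$ is a non-zero singular $U$-eigenvector in a component $6+6$. The eigenvalues of $U$ on $6$ are distinct, so this vector lies in a simple submodule $M$. Replacing $\rho$ by $\gamma\rho$ if necessary, assume $M\subset V$.

Write $M=S^2E$, choosing the 3-dimensional module $E$ so that our vector is a square $v_0^2$. The orbit of $[v_0]$ consists of 24 points of the Klein quartic. The quartic map $v\mapsto(v^2)^\#$ vanishes at these points. Since $24>16$, Bézout's theorem shows that it is the Klein form times a vector of $V^*$. That vector is $H$-fixed, hence zero.

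The quadrics vanishing on all squares are spanned by the $2\times2$ minors. So $m^\#=j(\mathrm{adj}\,m)$ for an $H$-map $j:S^2E^*\to V^*$. By Schur's lemma $D|_M$ is a multiple of $\det$. If $j=0$, then $M$ is totally singular. If $j\ne0$ and $D|_M=0$, then the image of $j$ is totally singular. Both are impossible.

So $M$ is a Jordan subalgebra of symmetric $3\times3$ matrices in the Albert algebra $V$. By Jacobson's coordinatization theorem [Ja], its stabilizer is $\mathrm{SL}_3\times G_2$, acting on $V$ as $6+3\otimes7$.

Write $\rho=(\alpha,\beta)$ accordingly. As $V$ has no constituent of degree 3, $\beta$ is irreducible on $7$, and so is unique by (Q4). The two choices of $\alpha$ are exchanged by $\gamma$. Thus all the classes under consideration form one $\langle\gamma\rangle$-orbit.

One of them is $\gamma$-fixed. The faithful 8-dimensional irreducible representation of $\mathrm{SL}_2(7)$ is symplectic, and gives $H<C_4$. On elements of orders $1,2,3,4,7$, its characters on $V=\Lambda^2-1$ and $\mathfrak g=S^2+\Lambda^4-\Lambda^2$ are
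$$(27,3,0,-1,-1)\quad\text{and}\quad(78,-2,-3,2,1).$$
The first is $6+6+7+8$, and the second has no trivial constituent. So there is just one class, and it is not admissible. ∎

**Proposition 5.2.** Let $r=8$ and $p\ne2,3,7$. There are exactly two classes of embeddings in $E_6$ with character $9+9'+9''$. They are fixed by $\mathrm{Out}(H)$, swapped by $\gamma$, and permuted by field automorphisms as $\pm\sqrt{-7}$ are.

*Proof.* Existence comes from $H<G_2<E_6$, where $V=S^2(7)-1$.

*Singular lines.* As a $B$-module, $V$ is the sum of the six non-trivial linear characters and three copies of the 7-dimensional module. The form $D$ vanishes on each eigenline. So $B$ lies in a $D_5$-parabolic, and hence in a Levi subgroup $D_5T_1$.

Let $\chi$ be the character of $B$ on the line $\langle x\rangle$. The form $Q_{10}$ pairs the three linear characters in $V_{10}$ with product $\chi^{-1}$. They must be $\chi^2,\chi^4$, which are isotropic, and $\chi^3$, which is not. Repeating this with $\chi^2$ and $\chi^4$, the singular eigenlines are exactly those with characters $\chi_i=\chi^{2^i}$, $i\in\mathbb Z/3$.

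There are two possible sets $\{\chi_0,\chi_1,\chi_2\}$, and automorphisms permute them as stated. It remains to show that this set determines $(V,f)$ with its $H$-action.

*Coordinates.* View $\chi$ as a character of $\mathbb F_8^\times$. Translating the singular eigenvectors gives vectors $x_i(v)$, for $0\ne v\in\mathbb F_8^2$, with
$$gx_i(v)=x_i(gv),\qquad x_i(\lambda v)=\chi_i(\lambda)x_i(v).$$
Taking $v=v_\infty=(1,0)$ and $v=v_a=(a,1)$ gives a basis of $V$.

The triples with $v+v'+v''=0$ and $\det(v,v')=1$ form one $H$-orbit, closed under permutations. On them put $c_{ijl}=f(x_i(v),x_j(v'),x_l(v''))$, which is symmetric in the indices. Write
$$a_i=c_{iii},\qquad b_i=c_{i,i,i+1},\qquad d_i=c_{i,i,i-1},\qquad c=c_{012}.$$
When two of $v,v',v''$ are proportional, torus invariance and singularity leave only one possibly non-zero value, $\kappa=f(x_0(v),x_1(v),x_2(v))$.

The eigenvector $\Sigma_j=\sum_ax_j(v_a)$ has character $\chi_j^{-1}$, so it is not singular. Hence $f(x_{j+1}(v_\infty),\Sigma_j,\Sigma_j)=56b_j$ is non-zero. Rescale the $x_i$ so that every $b_i=1$.

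*The rank condition.* Let $\eta(a)=(-1)^{\mathrm{Tr}\,a}$ and $w_j=\sum_a\eta(a)x_j(v_a)$. Put $g(n)=\sum_{t\ne0}\eta(t)\chi^n(t)$. Then
$$g(0)=-1,\qquad g(1)=g(2)=g(4)=:g,\qquad g(3)=g(5)=g(6)=:\bar g .$$
From $g\bar g=8$ and $\sum_n g(n)=-7$ we get $\{g,\bar g\}=\{-1\pm\sqrt{-7}\}$.

If $a+b=t^2\ne0$, the triple $(tv_\infty,t^{-1}v_a,t^{-1}v_b)$ lies in the orbit above. Summing over $a,b$ gives
$$f(x_i(v_\infty),w_j,w_l)=8\,c_{ijl}\,g(2^j+2^l-2^i).$$
So on $w_i,w_{i+1},w_{i+2}$, the form $f(x_i(v_\infty),\cdot,\cdot)/8$ has matrix
$$\begin{pmatrix} ga_i&g&gd_i\\ g&\bar gd_{i+1}&\bar gc\\ gd_i&\bar gc&-1\end{pmatrix}.$$
The $U$-eigenspaces are orthogonal for this form. The seven non-trivial ones are $B$-conjugate, and $\dim V^U=6$. The total rank is 10, so this matrix has rank 1. Hence
$$d_i=-\bar gc^2,\qquad a_i=-gd_i^2,\qquad \bar g^2c^3=1.\tag{2}$$
Rescaling the $x_i$ by $(t,t^{-2},t^4)$ with $t^9=1$ preserves the $b_i$ and multiplies $c$ by $t^3$. So the three solutions of (2) are equivalent.

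Finally, the radical of $f(x_0(v_\infty),\cdot,\cdot)$ contains $\Sigma_0$ and $w=w_1+\bar gc\,w_2$. Thus
$$0=f(\Sigma_0,w,w)=16\bar gc\,\kappa+(\text{terms determined by the }c_{ijl}).$$
This determines $\kappa$. ∎

**Proof of Theorem C.** Keep this notation, and let $v^{(2)}$ be $v$ with its coordinates squared. By (2), the map $n:x_i(v)\mapsto x_{i-1}(v^{(2)})$ preserves $f$. It induces the outer automorphism of $H$.

Let $\sigma$ be the Steinberg endomorphism defining $S$. Then $\sigma(n)=zn$ with $z\in Z(G)$. If $q\not\equiv\epsilon\pmod3$, then $S=G_{\rm ad}^\sigma$ contains the image of $n$. Otherwise $\sigma$ fixes $Z(G)$, and the image of $n$ lies in $S$ exactly when $z=1$.

Let $\epsilon=+$. Then $\sigma$ acts semilinearly on $V$ and commutes with $H$. So $\sigma x_i(v)=t_ix_{i+j}(v)$, where $q\equiv2^j\pmod7$. Invariance of $f$ gives $t_i^2t_{i+1}=1$ and $c^q=t_0t_1t_2\,c$. Hence
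$$z=t_{i-1}/t_i=t_{i-1}^3=t_0t_1t_2=c^{q-1}.$$
By (2), $z=1$ exactly when $\bar g$ is a cube in $\mathbb F_q$. Since $g\bar g=8$, this is the stated condition. For $\epsilon=-$, apply this to $\sigma^2$, using $\sigma^2(n)=z^2n$. ∎

## 6. Proof of Theorem B

**Lemma 6.1.** Take a characteristic 0 embedding with character as in Table 1, or any reduction of it at a non-exceptional prime. Every maximal positive-dimensional overgroup is an irreducible $G_2$, modulo $Z(G)$. The embedding is admissible.

*Proof.* The dimensions of the factors of $V$ are as in Table 1, with these exceptions.

| $(G,r,p)$ | Factors | $(G,r,p)$ | Factors |
|---|---|---|---|
| $(F_4,8,7)$ | 8,8,8,1,1 | $(E_6,11,3)$ | 5,5,5,12 |
| $(F_4,13,3)$ | 12,13,1 | $(E_6,13,2)$ | 14,6,6′,1 |
| $(F_4,25,3)$ | 25,1 | $(E_6,13,3)$ | 13,13,1 |
| $(F_4,27,7)$ | 13,13 | $(E_6,19,5)$ | 9,9,9 |

The component groups in [LS04] are $\{2,3,5\}$-groups, so $H$ lies in the identity component of any such overgroup. Also $H$ has no non-trivial projective representation of degree at most 4. Project to a Levi factor if the overgroup is parabolic. Unless the overgroup is an irreducible $G_2$, $H$ then has the Brauer character of a subgroup of one of the following:

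- in $F_4$: $B_4$ with $V=1+9+16$; $C_3$ with $V=6+6+14$; or $C_4$ with $p=2$;
- in $E_6$: $D_5$ with $V=1+10+16$; $A_5$ with $V=2\cdot6+15$; $F_4$ with $V=1+26$ (or $1+25+1$ if $p=3$); or $C_4$ with $p$ odd.

For odd $p$, the relevant groups have no non-trivial projective symplectic representation of degree 8. For $p=2$ they have no irreducible one, which reduces $C_4$ to $C_3$. The listed factors exclude all other possibilities except two.

The first is $(F_4,8,7)$ in $B_4$, with $9=8+1$ and $16=8+8$. An element of order 9 has eigenvalues $\zeta_9^{\pm1},\dots,\zeta_9^{\pm4}$ on $8$. As $1-2-3+4=0$, it has eigenvalue 1 on the spin module, a contradiction.

The second is $(E_6,13,2)$ in $F_4$. By (Q3c), the character of $\mathfrak g$ is the restriction of the $G_2$-character $14+7\cdot14-27-7$. Modulo 2 this is $3\cdot14+12+12'+12''$. But the 26-dimensional $F_4$-module is a section of $\mathfrak g$, and it would have a factor of dimension 6.

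For admissibility, note that vector stabilizers in $V$ have dimension greater than 14. By Jordan decomposition, the centralizer of a non-trivial automorphism, or of a non-zero element of $\mathfrak g_{\rm ad}$, lies in a proper subgroup of rank at least 4. None of these groups lies in $G_2$. ∎

**The set $X_0$.** By (Q2a), (Q3a) and Propositions 4.4 and 5.1, only the rows of Table 1 occur. By Lemma 6.1 all their embeddings are admissible. Propositions 4.4 and 5.2 and (Q3b,c) settle all rows but three.

For $r=25,27$, (Q3d) gives the action of $\mathrm{Out}(H)$. For $p\nmid|H|$ we have $h^1=0$, so reduction is injective. By (Q3d) and Chebotarev's theorem, the Galois action factors through $K$. It is faithful on $K$, which is the character field.

For $(E_6,13)$, an outer involution of $\mathrm{PGL}_2(13)$ would have trace $\pm1$ on $V$, which is impossible. So $X_0$ has two elements, swapped by $\mathrm{Out}(H)$. By admissibility $\gamma$ swaps them too. Thus changing either map in $H\to G_2\to E_6$ changes the class of the composite. By (Q4), the Galois action is the product of the characters of $\mathbb Q(\sqrt{13})$ and $\mathbb Q(\sqrt{-7})$.

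**Non-exceptional $p$.** By Lemmas 3.1 and 6.1, reduction is a well-defined map $X_0/I_p\to X_p$. It is onto by Theorem A.

Character values on $p'$-elements separate the $I_p$-orbits, apart from two kinds of pair. For $E_6$ and $r=8,13$, the pair is swapped by $\gamma$, which fixes no admissible class.

For $r=25,27$, the pair is swapped by the diagonal automorphism of $H$, so we must show that $G$ does not induce it. For $r=25$, $U$ is toral, and the Weyl group has no element of order divisible by 24. For $r=27$, $U$ is not toral, since 13 does not divide the order of the Weyl group. Its automizer is therefore $\mathrm{SL}_3(3)$ [Gr91], which does not contain $-1$.

**Exceptional $p$.** Suppose $\bar\rho$ is admissible, and lift it by Theorem A.

For $E_6$ and $p=7$, inertia acts as $\gamma$. So $\bar\rho$ is conjugate to $\gamma\bar\rho$, a contradiction. For $(E_6,11,5)$, the principal block summand of $V$ has factors $11,1$, so $V$ or $V^*$ has a fixed vector. The case $(F_4,17,2)$ is excluded by (Q2b).

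Consider $(F_4,17,3)$. By Table 2, the ordinary character of $\mathfrak g$ has no constituent of degree 1 or 17. So it is a character of degree 16 plus characters of 3-defect zero. Modulo 3 the 16 is the heart of the permutation module on 18 points. This and (1) give $h^1=h^2=1$.

As in §3, $R/3$ has dimension 0. So $R=\Lambda[t]/(F)$ with $F$ a distinguished polynomial of degree at least 2. A repeated root would give a non-torsion class in $H^1(H,\mathfrak g_{\mathcal O})$, which is impossible. By Lemma 3.1 and admissibility, distinct roots give non-conjugate lifts. But the two members of $X_0$ have different Brauer characters. This contradiction proves Theorem B. ∎

## 7. The finite groups

Let $S$ be $F_4(q)$ or $E_6^\epsilon(q)$. Put $m=\gcd(3,q-\epsilon)$, and let $\delta$ generate the diagonal automorphisms. A *novelty* is a subgroup that is not maximal in $S$ but whose normalizer is maximal in a larger almost simple group.

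**Corollary D.** Exclude $(G,p)=(E_6,2)$ with $r=13,19$. The members of $\mathcal S$ with socle $H$, in almost simple groups $\bar S$ with socle $S$, are the groups $N_{\bar S}(H)$ with $\bar S=S\,N_{\bar S}(H)$ described below. Novelties require $\bar S\ne S$.

For $F_4$, $p$ is non-exceptional, $q$ is the order of the residue field of $K$ at $p$, and $p\ne2$ if $r=13,25$.

| $r$ | $N_S(H)$ | Classes in $S$ | Stabilizer in $\mathrm{Out}(S)$ |
|---|---|---|---|
| 8, 27 | $H$, or $H.3$ if $p=7$ | 1 | all |
| 13 | $\mathrm{PGL}_2(13)$ | 3, or 1 if $p=7$ | 1 |
| 17 | $H$ | 1 | all |
| 25 | $H.2_3$ | 1 | 1 |

For $E_6^\epsilon$, $p$ is non-exceptional and the cases are:

- **$r=8$:** $q=p$ and $\epsilon=(\frac p7)$, with $N_S(H)$ given by Theorem C. If it is $H.3$, there are $2m$ classes with trivial stabilizer. Otherwise there are two classes with stabilizer $\langle\delta\rangle$, and they are novelties exactly when $p\equiv\pm1\pmod9$.
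- **$r=11,19$:** $(q,\epsilon)=(p^2,+)$ if $p\equiv\pm2\pmod5$, and $(p,(\frac pr))$ otherwise. Here $N_S(H)=H$. There are $2m$ classes (one if $p=5$), with stabilizer $\langle\gamma\rangle$.
- **$r=13$:** $q=p$ and $\epsilon=(\frac p7)(\frac p{13})$. Here $N_S(H)=H$. There are $m$ classes, with stabilizer $\langle\gamma\rangle$. They are novelties exactly when $(\frac p{13})=1$.

*Proof.* *Classes.* By (Q1) only admissible embeddings matter, and these have trivial centralizer in $G_{\rm ad}$. By Lang–Steinberg, their $G_{\rm ad}^\sigma$-classes correspond to the points of $X_p^\sigma$. Classes of subgroups correspond to $\mathrm{Out}(H)$-orbits, and a point stabilizer is $N_{G_{\rm ad}^\sigma}(H)/H$. For $E_6$, each class splits into $m$ classes in $S$ unless this normalizer is not contained in $S$. That requires $r=8$, where Theorem C decides it.

The map $\phi$ acts on $X_0/I_p$ as the Frobenius element. So Theorem B gives all the actions except that of $\gamma$ for $F_4$ with $p=2$, where $\gamma^2=\phi$:

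- For $r=13$, $\phi$ is a 3-cycle on three points, so $\gamma$ has order 3.
- For $r=25$, $\gamma$ is trivial, because ${}^2F_4(2)$ contains $H$ and every such subgroup is Lie primitive [LS99].
- For $r=27$, $\gamma$ commutes with a regular cyclic group of order 6. It has order 6, because ${}^2F_4(8)$ has 3-rank 2.

*Maximality.* Put $N=N_{\bar S}(H)$. By [LS90, Theorem 2], a maximal subgroup properly containing $N$ is exotic local, of the same type as $S$, in $\mathcal S$, or comes from a positive-dimensional subgroup. The exotic local subgroups do not involve $H$.

The second case occurs exactly when $\sigma$ is a proper power of an endomorphism $\sigma_0$ fixing our point of $X_p$. Indeed, the unique element of $G_{\rm ad}\sigma_0$ centralizing $H$ then commutes with $N$. This gives the stated $q$ and $\epsilon$.

In the third case the larger socle is not of Lie type in characteristic $p$ [Cr1, Cr2], so it is in the list of [LS99]. Outside the excluded cases, the Atlas leaves two kinds of inclusion. One is $\mathrm{PSL}_2(8)<{}^3D_4(2)$, where $H$ has non-trivial centralizer. The other is $\mathrm{PSL}_2(11)$ in an alternating group, a Mathieu group or $Fi_{22}$. There the elements of order 5 are rational, whereas our character is irrational on them. So neither occurs.

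By Lemma 6.1, the last case occurs exactly when $N$ normalizes a $\sigma$-stable irreducible $G_2$ containing $H$. Then $r=8$ or $13$. By (Q4), $N_{G_{\rm ad}}(H)/H$ acts regularly on the overgroups from any one class of $G_2$.

- In $F_4$ this group is non-trivial and is induced by $S$, so no overgroup is normalized.
- For $(E_6,8)$ there are three overgroups. They are $\sigma$-stable exactly when $p\equiv\pm1\pmod9$.
- For $(E_6,13)$ there are two, swapped by $\gamma$. They are $\sigma$-stable exactly when $(\frac p{13})=1$.

This gives the stated novelties. ∎

The result agrees with [Cr], apart from two misprints in Table 3 of its arXiv version. The last row should read $p\equiv3,5,6\pmod7$, and the stabilizer for $\mathrm{PSL}_2(8)$ should be $\langle\delta\rangle$ rather than $\langle\gamma\rangle$.

In the two excluded cases, Theorem B still gives the classes and normalizers. Maximality there depends on the overgroups $G_2(3)$ and $J_3$, which belong to the part of the classification not treated here.
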